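# Admissible cells of affine type $A$ are Kirillov–Reshetikhin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen proved Stembridge's conjecture that every admissible cell of a symmetric group is a Kazhdan–Lusztig left cell. We determine the cells of the affine symmetric groups, assuming only that they are locally finite and have nonnegative real weights. Each is obtained from a finite universal graph, attached to a multiset of rectangles, by substituting commuting real matrices for its parameters. It comes from a Kazhdan–Lusztig left cell in this way exactly when some vertex has at most one descent.

**Keywords.** $W$-graphs, cells, affine Hecke algebras, Kirillov–Reshetikhin modules.

## 1. Introduction

A $W$-graph describes a module for the Hecke algebra of a Coxeter group $W$, and a *cell* is a strongly connected $W$-graph. Stembridge [St] called a $W$-graph *admissible* if it is bipartite, edge-symmetric and has nonnegative integer weights. He conjectured that the admissible cells of $S_n$ are its Kazhdan–Lusztig left cells. Chmutov [Ch] determined their two-way edges, and Nguyen [Ng] proved the conjecture by determining the remaining arcs. Kim and Pylyavskyy [KP] observed that bipartiteness is not needed.

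Less is known for the affine symmetric group $\tilde S_n$. The two-way edges of its Kazhdan–Lusztig cells are described in [CLP], and a larger family of such edge graphs is built from Kirillov–Reshetikhin crystals in [MPW]. The closest earlier result on arcs is in [KP], which proves existence and essential uniqueness of $\tilde S_n$-graphs whose two-way edges are the Knuth moves on two-row tabloids.

Nguyen's statement cannot be carried over literally. For example, two vertices with colours $\{s_1,s_3\}$ and $\{s_0,s_2\}$, joined by an edge, form an admissible $\tilde S_4$-cell that does not come from a Kazhdan–Lusztig cell of $\tilde S_4$. The correct statement is as follows.

Let $R$ be a multiset of rectangles of total area $n$, in which the rectangle with $r$ rows and $s$ columns occurs $m_{r,s}$ times. Let $\mathcal A_R$ be the representation ring of $\prod GL_{m_{r,s}}$. There is a finite $\tilde S_n$-graph $\Gamma_R$ with weights in $\mathcal A_R$. If $N$ is an $\mathcal A_R$-module with a basis, replacing each weight by its matrix on $N$ gives a graph $\Gamma_R\otimes N$.

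**Main theorem.** *Let $n\ge3$. Every locally finite $\tilde S_n$-cell with nonnegative real weights is, up to positive rescaling of its vertices, a connected component of some $\Gamma_R\otimes N$. It comes from a Kazhdan–Lusztig left cell if and only if some vertex has at most one descent.*

The precise statements are Theorem 9.1 and Corollary 9.2. The cell may be infinite, and its module need not be semisimple. Nguyen's theorem, with real weights, is recovered at the outset as Proposition 3.3.

Whether a given $\Gamma_R\otimes N$ is nonnegative is a finite system of matrix inequalities. We do not solve this system in general, and we do not prove that it has a solution for every $R$.

Several tools come from elsewhere. Extremal vertices are modelled on the extremal vectors of [AK, Ka], and our derivatives on those of Bernstein and Zelevinsky [BZ]. The operators in Section 2 are Drinfeld generators seen through Schur–Weyl duality [CP]. Section 7 uses a form of odd reflection (compare [Mo]). The graphs $\Gamma_R$ are Hecke algebra versions of Kashiwara's global bases [Ka] and Lusztig's periodic $W$-graphs [L3, Va]; we construct them to keep the paper self-contained. The new point is that nonnegativity leaves no other cells.

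Sections 2 and 3 deal with Hecke algebras and $W$-graphs, including finite type. Section 4 shows that a cell is controlled by its vertices of highest weight, and Section 5 sets up an induction on $n$. Section 6 contains the main use of positivity, and Section 7 attaches constant parameters to a cell. Section 8 constructs $\Gamma_R$, and Section 9 completes the proof.

## 2. Affine Hecke algebras

Let $\mathbb F$ be a field of characteristic zero; it is $\mathbb R$ except in Section 8. Put $\delta=q+q^{-1}$, $\eta=q-q^{-1}$ and $[a]=(q^a-q^{-a})/\eta$.

The $\mathbb F(q)$-algebra $H=H_n$ has generators $T_i$ ($i\in\mathbb Z/n$) and $\pi^{\pm1}$. The relations are the braid relations, $(T_i-q)(T_i+q^{-1})=0$ and $\pi T_i\pi^{-1}=T_{i+1}$. We set $H_1=\mathbb F(q)[\pi^{\pm1}]$ and $H_0=\mathbb F(q)$. The bar involution inverts $q$ and the $T_i$ and fixes $\pi$.

The elements $X_i=T_{i-1}\cdots T_1\pi T_{n-1}^{-1}\cdots T_i^{-1}$ commute, and (see [L2])
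$$T_if=(s_if)T_i+\eta\,\frac{f-s_if}{1-X_i/X_{i+1}},\qquad \overline{X_i}=T_{w_0}^{-1}X_{n+1-i}T_{w_0}.\tag{2.1}$$
Thus $\chi(t)=\prod_i(1+tX_i)$ is central and bar-invariant.

A composition $\nu$ of $n$ divides the letters $1,\dots,n$ into blocks. We use $n+2$ parts and allow zeros. Each block is declared *even* or *odd*, and all are even unless we say otherwise. Let $e_\nu$ be the idempotent of the parabolic subalgebra on which $T_i$ acts by $q$ in even blocks and by $-q^{-1}$ in odd blocks. For a module $M$ put $M_\nu=e_\nu M$.

Let $\nu+\alpha_i$ be obtained by moving one letter from block $i+1$ to block $i$. For $p=\nu_1+\dots+\nu_i$ and a polynomial $f(x)$, define
$$E_i(f)=[\nu_i+1]\,e_{\nu+\alpha_i}f(X_{p+1})e_\nu,\qquad F_i(f)=[\nu_{i+1}+1]\,e_{\nu-\alpha_i}f(X_p)e_\nu .$$
Let $Y_i$ act on $M_\nu$ as $X_1\cdots X_p$. Then
$$E_i(xf)=Y_iE_i(f)Y_i^{-1},\qquad F_i(xf)=Y_i^{-1}F_i(f)Y_i.\tag{2.2}$$
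We omit $i$ when $i=1$ and $f$ when $f=1$, and we write $F^{(h)}=F^h/[h]!$.

**Lemma 2.1.** *The space $e_\nu He_\gamma$ is spanned by products $\mathbf F\,s\,\mathbf E$. Here $\mathbf F$ is a product of operators $F_i(x^c)$, $\mathbf E$ is a product of operators $E_i(x^c)$, and $s$ is a Laurent polynomial in the $X_j$ that is symmetric in each block.*

*Proof.* Since $X_1\cdots X_n$ is central, we may replace $H$ by the subalgebra generated by $T_1,\dots,T_{n-1},X_1,\dots,X_n$. This is graded with pieces of finite rank, so by Nakayama's lemma it suffices to treat $q=1$.

Let $\mathbb V$ be the superspace with one basis vector for each block, of the corresponding parity. At $q=1$ the sum of the spaces in question is $((\operatorname{End}\mathbb V)[x]^{\otimes n})^{S_n}$. This algebra is a quotient of $U(\mathfrak{gl}(\mathbb V)[x])$, and the Poincaré–Birkhoff–Witt theorem applies. ∎

**Lemma 2.2.** *Let the first two blocks have sizes $a,b$, the first being even, and put $f_t=(1-tx)^{-1}$.*

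*(a) If the second block is even, then*
$$\eta\bigl(EF(f_t)-F(f_t)E\bigr)=\prod_{i\le a}\frac{q-q^{-1}tX_i}{1-tX_i}\prod_{a<i\le a+b}\frac{q^{-1}-qtX_i}{1-tX_i}-q^{b-a}.$$

*(b) If it is odd, then the operators $F(f)$ anticommute, and*
$$\eta\bigl(EF(f_t)+F(f_t)E\bigr)=\prod_{i\le a+b}\frac{q-q^{-1}tX_i}{1-tX_i}-q^{-a-b}.$$

*In both cases the corresponding bracket of $E(x^i)$ and $F(x^j)$ depends only on $i+j$. We denote it by $\psi_{i+j}$.*

*Proof.* Let $\theta\in\{q,-q^{-1}\}$ be the eigenvalue on the second block, and put $[b]_\theta=(\theta^b-\theta^{-b})/\eta$. For the moment normalise $F$ with $[b+1]_\theta$. Write $\langle h\rangle=e_\nu he_\nu$, $\phi=\langle f_t(X_a)\rangle$ and $\phi'=\langle f_t(X_{a+1})\rangle$. The one-row Hall–Littlewood formula [Ma, III.2] gives
$$\Phi:=q^{-a}+\eta[a]\phi=\prod_{i\le a}\frac{q-q^{-1}tX_i}{1-tX_i},\qquad \Phi':=\theta^b-\eta[b]_\theta\phi'=\prod_{a<i\le a+b}\frac{\theta^{-1}-\theta tX_i}{1-tX_i}.$$
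Expanding the idempotent of the enlarged block over its two double cosets, we get
$$EF(f_t)=[a]\langle(\theta^{-b}+[b]_\theta T_a)f_t(X_a)\rangle,\qquad F(f_t)E=[b]_\theta\langle f_t(X_{a+1})(q^{-a}+[a]T_a)\rangle .$$
By (2.1), $\langle T_af_t(X_a)-f_t(X_{a+1})T_a\rangle=\eta\phi(1-\phi')$. The difference of the two expressions is therefore $(\Phi\Phi'-\theta^bq^{-a})/\eta$. Restoring the normalisation gives both formulas.

In the odd case $F(f)F(g)+F(g)F(f)$ is a multiple of $e_{\nu-2\alpha_1}he_\nu$, with $h$ symmetric in $X_{a-1},X_a$. It vanishes, because $T_{a-1}$ commutes with $h$ and has different eigenvalues on the two idempotents. The last assertion follows from (2.2). ∎

Let $\sigma_{a,b}=T_w$, where $w$ moves a block of $a$ letters past the next $b$ letters and preserves the order within each. Then
$$\sigma_{a,b}e_{(a,b)}=e_{(b,a)}\sigma_{a,b},\qquad \overline{\sigma_{a,b}}=\sigma_{b,a}^{-1},\qquad X_1\cdots X_a=\pi^a\sigma_{n-a,a}^{-1}.\tag{2.3}$$
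For even blocks,
$$E\sigma_{b,a}\ \text{ is a nonzero scalar multiple of }\ \sigma_{b-1,a+1}F.\tag{2.4}$$
Indeed, both are nonzero multiples of $e_{(a+1,b-1)}\sigma_{b-1,a}e_{(b,a)}$, where $\sigma_{b-1,a}$ acts on the letters $2,\dots,a+b$.

## 3. $W$-graphs and cells of finite type $A$

A *$W$-graph* $\Gamma=(V,\mu,\tau)$ is a Hecke algebra module $M$ with basis $V$ on which $C_s=T_s+q^{-1}$ acts by
$$C_sv=\begin{cases}\delta v&\text{if }s\in\tau(v),\\ \sum_{u:\,s\in\tau(u)}\mu(u,v)u&\text{otherwise,}\end{cases}\qquad \mu(u,v)\in\mathbb F.\tag{3.1}$$
This is the convention of [Ng] with $q$ replaced by $-q^{-1}$. The elements of the colour $\tau(v)$ are the *descents* of $v$. We set $\mu(u,v)=0$ if $\tau(u)\subseteq\tau(v)$.

A matrix is *locally finite* if each row and column has finite support, and we always assume this of $\mu$. Vectors and matrices are *constant* if their entries lie in $\mathbb F$. The *degree* of a vector is the largest order of pole of its coordinates at $q=\infty$. Bars on matrices are taken entrywise, which is compatible with the bar involution of the algebra.

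An *extended graph of rank $n$* is an $S_n$-graph together with a constant monomial matrix $\pi$ that makes $M$ an $H_n$-module. It is *nonnegative* if $\mu$ and $\pi$ are. By conjugation, $C_{s_0}$ also has the form (3.1). For $n\ge3$, the top powers of $\delta$ in the braid relations show that all generators see the same weights, so we obtain an $\tilde S_n$-graph.

The space $M_\nu$ has as basis the set $V_\nu$ of vertices whose colour contains all simple reflections inside the blocks of $\nu$. We say that these vertices have *weight* $\nu$.

For adjacent $s,t$ in $S_n$, let $V_{s|t}$ be the set of vertices whose colour contains $s$ but not $t$. The *star operator* $*_{ts}$ sends $v\in V_{s|t}$ to $\sum_{u\in V_{t|s}}\mu(u,v)u$, and kills the other vertices. We call $\Gamma$ *monomial* if each $*_{ts}$ is a monomial map from the span of $V_{s|t}$ to that of $V_{t|s}$.

**Lemma 3.1.** *(a) The element $(1-C_s/\delta)C_tC_s/\delta$ is regular at $q=0$ and $q=\infty$, with value $*_{ts}$.*

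*(b) The idempotent $e_\nu$ is regular at $\infty$, and its value there is the coordinate projection onto $V_\nu$.*

*(c) If $\Gamma$ is nonnegative, then it is monomial, and $e_\nu$ has nonnegative entries for all $q>0$.*

*Proof.* (a) Write $C_s=\delta d_s+a_s$, with $d_s$ a coordinate projection, and put $p_s=C_s/\delta$. The element equals $(1-p_s)\delta[p_t,p_s]$, and $\delta[p_t,p_s]=[d_t,a_s]+[a_t,d_s]+O(\delta^{-1})$. Its value is thus $(1-d_s)a_td_s=*_{ts}$.

(b) This follows from $e_\nu=\sum_wq^{l(w)}T_w/\sum_wq^{2l(w)}$ and $T_s/q\to d_s$.

(c) Apply $C_sC_tC_s-C_s=C_tC_sC_t-C_t$ to $v\in V_{s|t}$ and take coordinates in $V_{s|t}$. This gives $*_{st}*_{ts}v=v$, and mutually inverse nonnegative matrices are monomial. For $q>0$ the $p_s$ are orthogonal projections in the regular representation. So $e_\nu$ is the limit of the powers of the product of the relevant $p_s$. ∎

At $q=1$, both arguments for (c) appear in [Py].

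Let $\Gamma_\lambda$ be the Kazhdan–Lusztig left cell of the longest element $w_\lambda$ of the Young subgroup $S_\lambda$. We use the following standard facts [KL].

- It affords the irreducible module of shape $\lambda$, where $(n)$ is trivial. In particular it has a unique vertex of weight $\lambda$.
- This vertex generates the module over $\mathbb Z[q^{\pm1}]$.
- The star operators connect all the vertices.

**Lemma 3.2.** *Let $C\cong\Gamma_\lambda$ be a cell of an $S_n$-graph. Let $U$ be a set of other vertices such that $U$ and $C\cup U$ span submodules, and let $v_0\in C$ generate their quotient over $\mathbb F[q^{\pm1}]$. If a homomorphism $\varphi$ to the module of another $S_n$-graph is constant on $U\cup\{v_0\}$, then it is constant on $C$.*

*Proof.* On $C$ the map $\varphi$ has Laurent polynomial entries. It equals $\bar\varphi$ there, since the two agree on generators. Suppose its degree on $C$ is positive, and let $\varphi_+$ be the leading coefficient. Lemma 3.1(a) gives $\varphi_+(*_{ts}v)=*_{ts}\varphi_+(v)$ for $v\in C$. Since $\varphi_+(v_0)=0$, we get $\varphi_+=0$, a contradiction. ∎

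**Proposition 3.3.** *Let $\Gamma$ be a monomial $S_n$-graph, and let $\Lambda$ be a set of partitions that is closed upwards under dominance. Then the sum of the isotypic components with shapes in $\Lambda$ is spanned by vertices. Removing a minimal element $\lambda$ from $\Lambda$ removes a disjoint union of copies of $\Gamma_\lambda$, up to rescaling by products of star weights. In particular, nonnegative $S_n$-cells are Kazhdan–Lusztig up to positive rescaling.*

*Proof.* By passing to successive quotient graphs, we may assume that no constituent has shape greater than $\lambda$. We must then describe the $\lambda$-isotypic component.

Each $u\in V_\lambda$ generates an irreducible module of shape $\lambda$. So the module of $\Gamma_\lambda$ embeds in $M$, with $w_\lambda\mapsto u$. By Lemma 3.2 the embedding is constant. It therefore commutes with the $d_s$ and the star operators, and sends vertices to multiples of vertices. Different $u$ give different star-connected components, and together these span the isotypic component. ∎

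**Lemma 3.4.** *Let $\kappa=a-b\ge0$. For $0\le h\le\kappa$, let $v_h$ be the unique vertex of $\Gamma_{(a,b)}$ of weight $(a-h,b+h)$. Then*
$$v_h=F^{(h)}v_0,\qquad \sigma_{a-h,b+h}\,v_h=\pm q^{h(\kappa-h)-b}\,v_{\kappa-h}.$$

*Proof.* Applying $F^{(h)}$ to the Kazhdan–Lusztig basis element of $w_{(a,b)}$ gives $\sum q^{l(y)-l(w)}T_y$. Here $y$ runs over $S_{(a-h,b+h)}S_{(a,b)}$, and $w$ is the longest element of this set. The sum is bar-invariant, so it is the basis element of $w$. It is nonzero in the cell by the $\mathfrak{sl}_2$ relation, which is Lemma 2.2(a) at $t=0$.

The scalar in the second formula is a unit of $\mathbb Z[q^{\pm1}]$. By (2.3) it is the same for $h$ and $\kappa-h$. Its square is therefore the eigenvalue of the full twist divided by those of the two blocks. The content formula gives $q^{2(h(\kappa-h)-b)}$. ∎

We call $v_0$ and $v_\kappa$ the *ends* of the cell.

## 4. Extremal vertices and pure graphs

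Let $\Gamma$ be a monomial extended graph. A *star word* is a product of star operators and $\pi^{\pm1}$. It sends the vertices it does not kill to multiples of distinct vertices.

Let $v\in V_\nu$ and fix $i$. Consider the vertices whose colours contain the reflections inside all blocks other than $i$ and $i+1$. They span a submodule for the symmetric group on the union of these two blocks, and $v$ lies in a two-row cell of this subgraph. We call $(\nu,v)$ *$i$-extremal* if the shape of that cell is a rearrangement of $(\nu_i,\nu_{i+1})$.

We allow two kinds of *move* on pairs $(\nu,v)$.

- If the pair is $i$-extremal, interchange $\nu_i$ and $\nu_{i+1}$, and replace $v$ by the other end of its cell.
- Rotate the blocks cyclically, and apply the corresponding power of $\pi$ to $v$.

A pair is *extremal* if every pair reached from it by moves is $i$-extremal for all $i$. The graph is *pure of weight $\lambda$* if the weight of every extremal pair is a rearrangement of the partition $\lambda$.

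**Lemma 4.1.** *Let $(\nu,v)$ be extremal, with $\nu$ a partition. If $v$ occurs in a vector of $e_\nu HM_\gamma$, then $\gamma\le\nu$ in dominance order.*

*Proof.* In each weight space take the span of the nonextremal vertices. By Proposition 3.3 and Lemma 3.4, block transpositions, rotations and their inverses preserve these spans. By (2.3), so do the $Y_i^{\pm1}$.

The space $F_iM_{\nu+\alpha_i}$ involves only two-row shapes greater than $(\nu_i,\nu_{i+1})$, so $v$ does not occur in it. By (2.2), $v$ does not occur in $F_i(x^c)M_{\nu+\alpha_i}$ either. Now apply Lemma 2.1. ∎

**Lemma 4.2.** *Let $\Gamma$ be pure of weight $\lambda$. Then every weight of $\Gamma$ is at most $\lambda$ after rearrangement. Moreover, let $\mathcal P$ be a $\pi^{\pm1}$-stable set of vertices containing $V_\lambda$. Suppose that $\mathcal P$ contains a two-row cell as above whenever it contains one of its ends and all cells of greater shape in the same subgraph. Then $\mathcal P=V$.*

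*Proof.* We prove $V_\nu\subseteq\mathcal P$ by downward induction on $\sum\nu_j^2$. The two-row cells of shape greater than the rearrangement of $(\nu_i,\nu_{i+1})$ have their ends in $\mathcal P$ by induction. Taking them in decreasing order of shape, we see that they lie in $\mathcal P$.

Hence $v\in\mathcal P$ whenever $(\nu,v)$ is not $i$-extremal, and moves preserve membership of $\mathcal P$. Every pair can be moved either to one that is not $i$-extremal for some $i$, or to one of weight $\lambda$. The same induction proves the first assertion. ∎

**Corollary 4.3.** *Let $\Gamma$ be pure of weight $\lambda$.*

*(a) The set $V_\lambda$ generates $M$, and every vertex is carried into $V_\lambda$, up to a scalar, by a star word.*

*(b) Every nonzero submodule meets $M_\lambda$.*

*(c) Let $\tilde M$ be an $H$-module with an $S_n$-graph basis in which $\pi$ is constant. A homomorphism $M\to\tilde M$ that is constant on $V_\lambda$ is constant, and so commutes with star words.*

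*Proof.* Parts (a) and (c) follow from Lemmas 4.2, 3.2 and 3.4. For (b), scale a nonzero vector to have degree zero. Choose a star word that carries a vertex in its value at $\infty$ into $V_\lambda$. Apply the corresponding element of $H$, and then $e_\lambda$. By Lemma 3.1 the result is nonzero. ∎

**Remark 4.4.** Let $e=e_\lambda$ or $e=e_{(\lambda_1,1,\dots,1)}$. By (a) and (b), $M$ is the quotient of $He\otimes_{eHe}eM$ by its largest submodule killed by $e$. So $M$ is determined by $eM$, and every $eHe$-endomorphism of $eM$ extends uniquely to $M$.

A constant endomorphism has a constant extension. If it is also locally finite or monomial, so is the extension. Indeed, the extension preserves colours, and star words transport each of its rows to a row indexed by $V_\lambda$.

## 5. Derivatives

In Sections 5–7, graphs are nonnegative extended graphs. We call $\Gamma$ *irreducible* if no proper nonempty set of vertices spans a subspace stable under $H$ and all locally finite $H$-endomorphisms. This holds if $\Gamma$ is strongly connected by arcs and $\pi^{\pm1}$. Let $Z=Z(\Gamma)$ be the centre of $\operatorname{End}_H(M)$.

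**Lemma 5.1.** *An irreducible graph is pure. Let $e$ be as in Remark 4.4. If a nonempty set $U$ of vertices in $eM$ spans a subspace stable under $eHe$ and all locally finite endomorphisms of $M$, then $U$ spans $eM$.*

*Proof.* Suppose $v\in V_\nu$ can be reached from $u$ by arcs and $\pi^{\pm1}$. By Lemma 3.1(c) there is no cancellation, so $v$ occurs in $e_\nu hu$ for some word $h$ in the $C_s$ and $\pi^{\pm1}$.

Choose a maximal partition $\lambda$ with $V_\lambda\ne\emptyset$. By Lemma 4.1, the vertices reachable from $V_\lambda$ form a pure graph of weight $\lambda$. They span $HM_\lambda$, which all endomorphisms preserve. So they exhaust $V$.

Likewise, the vertices reachable from $U$ form a pure subgraph whose vertices in $eM$ are exactly $U$. Its module is generated by $U$, hence stable under locally finite endomorphisms, hence equal to $M$. ∎

Let $\Gamma$ be irreducible of weight $\lambda$, and put $k=\lambda_1$. The *derivative* $\Gamma'$ has module $M'=M_{(k,1,\dots,1)}$, on which $H_{n-k}$ acts by
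$$T'_i=T_{k+i},\qquad X'_i=-qX_{k+i},\qquad \pi'=-qT_k\cdots T_1\pi .$$
No vertex has a block of size $k+1$. So for a vertex $v$ of $M'$, the vertex $\pi v$ is an end of a cell of shape $(k,1)$. A direct calculation in that cell, which is a path, shows that $T_k\cdots T_1$ sends it to $-q^{-1}$ times a positive multiple of the other end. Thus $\Gamma'$ is a nonnegative extended graph.

By Lemma 2.1, $eHe$ acts on $M'$ through $H_{n-k}$ and the symmetric Laurent polynomials in $X_1,\dots,X_k$. By Lemma 5.1, $\Gamma'$ is irreducible. Its weight is $(\lambda_2,\lambda_3,\dots)$. By Remark 4.4, the elements of $Z(\Gamma')$ extend to elements of $Z$.

The *dual* $\Gamma^\vee$ has the complementary colours, the transposed weights, and the inverse transpose of $\pi$. Its matrix for $T_i$ is the transpose of ours, with $q$ replaced by $-q^{-1}$. It is again irreducible. The *dual derivative* is $\Gamma''=((\Gamma^\vee)')^\vee$.

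Let $k'$ be the largest number of consecutive letters in which some nonzero vector of $M$ is antisymmetric. The module $M''$ of $\Gamma''$ is the sign quotient for the first $k'$ letters, which we identify with the antisymmetric subspace. Transposing the formula for $\pi'$ gives $\pi''=qT_{k'}^{-1}\cdots T_1^{-1}\pi$. This matrix is constant, so it equals its bar image $q^{-1}T_{k'}\cdots T_1\pi$. Hence
$$T''_i=T_{k'+i},\qquad X''_i=q^{-1}X_{k'+i}.$$

**Lemma 5.2.** *(a) Every nonzero submodule of $M$ meets $M''$. In particular, an endomorphism of $M$ is determined by its restriction to $M''$.*

*(b) Constant locally finite elements of $Z(\Gamma'')$ extend to such elements of $Z$. Monomial elements have monomial extensions.*

*(c) The operator $\pi^{k'}$ identifies the space of vectors antisymmetric in the last $k'$ letters with $M''$. It takes $X_i$ to $q^{-1}X''_i$ for $i\le n-k'$.*

*Proof.* For (a) and (b), apply Corollary 4.3(a) and Remark 4.4 to $\Gamma^\vee$ and transpose. The extensions in (b) are central by (a).

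For (c), conjugation by $\pi^{k'}$ takes $T_i$ to $T_i''$. It takes $X_1T_1\cdots T_{n-k'-1}$ to $T_{k'}^{-1}\cdots T_1^{-1}\pi=q^{-1}\pi''$. ∎

## 6. The first level below the highest weight

Let $\Gamma$ be irreducible of rank $n\ge1$ and weight $\lambda$. Put $N=M_\lambda$ and $\kappa=\lambda_1-\lambda_2$. By Lemma 2.1, $e_\lambda He_\lambda$ acts on $N$ through block-symmetric Laurent polynomials, and these extend to elements of $Z$.

Let $D_a(t)\in Z[t]$ be the product of the $1+tX_i$ over the $a$-th block, and put
$$P(t)=D_1(t)/D_2(q^2t).$$
If $\chi_a$ is the polynomial $\chi$ of the $a$-th derivative, then $P(t)=\chi_0(t)\chi_2(t)/\bigl(\chi_1(-t/q)\chi_1(-qt)\bigr)$. So the matrix of $P$ on $N$ is bar-invariant.

**Proposition 6.1.** *There is a polynomial $A(t)=1+A_1t+\dots+A_mt^m$ over $Z$ with the following properties on $N$.*

*(a) $A(t)P(t/q)=\bar A(t)P(qt)$.*

*(b) $A_m$ is $q^\kappa$ times a constant monomial matrix, and $A_j$ has degree less than $\kappa$ for $j<m$.*

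*(c) $A_j$ is locally finite, with entries in $q^j\mathbb R[q]$.*

*Proof.* Put $U_h=M_{\lambda-h\alpha_1}$ and $\Xi(t)=P(t/q)/P(qt)$. On $N$, Lemma 2.2(a) reads
$$\eta\,EF\bigl((1+qtx)^{-1}\bigr)=q^\kappa\Xi(t)-q^{-\kappa}.\tag{6.1}$$
If $\kappa=0$, then $U_1=0$ and $\Xi=1$, so we take $A=1$. Assume $\kappa\ge1$.

*Step 1: reordering.* Moving a block-symmetric polynomial past $E(f)$ or $F(f)$ changes its power sums by $\pm x^l$. Together with Lemma 2.2(a), this rewrites any word in $E(x)$ and $F$ as a sum of terms $\mathbf Fs\mathbf E$. Each term has the same total degree in the $X_i$ as the word, and each factor of $\mathbf E$ is $E(x^l)$ with $l\ge1$. Therefore
$$E(x)^{h-1}F^h=c_hF(x^{h-1})+\sum_{i<h-1}F(x^i)s_i\quad\text{on }N,\tag{6.2}$$
$$E(x)^{h-1}F^{h-1}=s+\sum_{i\le h-2,\ l\ge1}F(x^i)s_{il}E(x^l)\quad\text{on }U_1,\tag{6.3}$$
where $s$ is homogeneous of degree $h-1$.

At $q=1$ this is reordering in $U(\mathfrak{gl}_2[x])$. Garland's identity [Ga] gives $c_h(1)=(-1)^{h-1}h!(h-1)!$, so $c_h\ne0$.

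*Step 2: the operator $Y$.* Let $0\le h\le\kappa$. By (2.3) we have $Y=\rho\sigma^{-1}$ on $U_h$. Here $\sigma:U_{\kappa-h}\to U_h$ transposes the first two blocks, and $\rho$ moves the second block to the end and then rotates it to the front.

Each transposition in $\rho$ acts only on ends of two-row cells, since otherwise some weight would have two parts with sum greater than $\lambda_1+\lambda_2$. By Lemma 3.4, $\rho$ is $\pm q^{\lambda_3+\lambda_4+\cdots}$ times a nonnegative constant monomial matrix. By (2.2) and (2.4), $E(x)$ is proportional to $\rho F\rho^{-1}$. Hence
$$E(x)|_{U_h}\ \text{is a nonzero scalar times a matrix that is nonnegative for }q>0.\tag{6.4}$$

Say that a vertex of $U_h$ has *type* $\ell$ if its two-row cell has shape $(\lambda_1-\ell,\lambda_2+\ell)$. The vertices of type $0$ span $F^{(h)}N$. Let $\Pi$ be the isotypic projection onto shape $(\lambda_1,\lambda_2)$. Then
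$$\deg\Pi v<0\quad\text{for every vertex }v\text{ of type }1.\tag{6.5}$$
Otherwise the leading term of $v-\Pi v$ would involve a vertex of type $0$. The argument of Corollary 4.3(b), using only star operators of the first two blocks, would then give a nonzero vector of weight $\lambda$ in the isotypic component of type $1$. This is impossible.

Let $y\in Z$ extend $Y|_N$, and put $\mathsf X=Y^{-1}y$ on $U_1$. Then $F(x^i)=\mathsf X^iF$ on $N$. By Lemma 3.4 and Remark 4.4, $y$ is $q^{\lambda_2+\lambda_3+\cdots}$ times a constant monomial matrix. So $q\mathsf X=q^{\lambda_2+1}\sigma\omega$ with $\omega$ constant and monomial.

By Lemma 3.4 and (6.5), there is a permutation $\vartheta$ of the vertices of $U_1$ with the following properties.

- If $\vartheta v$ has type $0$, then $q\mathsf Xv$ is a nonzero constant times $q^\kappa\vartheta v$.
- If $\vartheta v$ has type $1$, then $q\mathsf Xv$ is a nonzero constant times $\vartheta v$, plus an element of $FN$ of degree less than $\kappa$.

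*Step 3: the polynomial $A$.* Define maps $G_j:N\to U_1$ by
$$G_0=F,\qquad G_{j+1}=FA_{j+1}-q\mathsf XG_j,$$
where $FA_{j+1}$ is the part of $q\mathsf XG_j$ supported on vertices of type $0$. The $A_j$ are locally finite, with Laurent polynomial entries.

For $u\in V_\lambda$, the vector $G_ju$ is a nonzero constant multiple of $\vartheta^jFu$ until this orbit returns to type $0$, and is zero from then on. The vertices that occur are distinct. Also $\sum_{i\le j}G_iN=\sum_{i\le j}\mathsf X^iFN$.

Since $F^{\kappa+1}N=0$, equation (6.2) gives $G_\kappa=0$. Let $m\le\kappa$ be minimal such that $G_m$ is not injective. Its kernel is spanned by vertices and equals
$$\{u:\ \mathsf X^mFu\in\textstyle\sum_{i<m}\mathsf X^iFN\}.$$
It is therefore stable under all endomorphisms of $M$, and Lemma 5.1 gives $G_m=0$.

The $A_i$ are now the unique coefficients in the relation $\sum_i(-q\mathsf X)^{m-i}FA_i=0$. So they commute with all endomorphisms, and they extend to elements of $Z$.

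The identity $\prod_{i\le\lambda_1}(X_{\lambda_1}-X_i)=0$ shows that $\mathsf X^{-1}$ preserves $\sum_{i<m}\mathsf X^iFN$. Thus $A_m$ is invertible, and (b) follows from Step 2.

*Step 4: proof of (a).* Put $G(t)=\sum G_jt^j$, so that $(1+qt\mathsf X)G(t)=FA(t)$. By (6.1),
$$\eta EG(t)=(q^\kappa\Xi-q^{-\kappa})A.$$
The matrix $EG(t)$ is bar-invariant, and $\bar\Xi=\Xi^{-1}$. Hence $(q^\kappa-q^{-\kappa}\Xi^{-1})(\Xi A-\bar A)=0$. The first factor is an invertible power series, which proves (a). We also get
$$\eta EG_j=q^\kappa\bar A_j-q^{-\kappa}A_j.\tag{6.6}$$

*Step 5: positivity.* Let $1\le j<m$ and $u\in V_\lambda$. By Lemmas 3.1(c) and 3.4,
$$\pm F^{(j-1)}G_ju=cv+F^{(j)}w,$$
where $v$ is a vertex of type $1$, $c>0$ is constant, and $w\in N$ is nonnegative for $q>0$. Apply $E(x)^{j-1}$ and take the component in $G_{j-1}N$.

On the left we get zero. This follows from (6.3) with $h=j$, because
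$$\mathsf X^lG_jN\subseteq G_{j+l}N+\sum_{i<l}G_iN\qquad(l\le j-1).$$
On the right, the two terms cannot cancel, by (6.4). By (6.2), the second term contributes a nonzero multiple of $G_{j-1}w$. Therefore $w=0$.

On $U_1$ we have $\Pi=FE/[\kappa]$. Hence
$$\pm c\,\Pi v=\frac{[j]}{[\kappa]}F^{(j)}EG_ju,$$
and (6.5) gives $\deg EG_ju<\kappa-j$. Now (6.6) and (b) give $\deg\bar A_j\le-j$. This proves (c) for $j<m$. For $j=m$ it follows from $m\le\kappa$. ∎

## 7. Parameters of an irreducible graph

**Definition 7.1.** A *parameter system* for $\Gamma$ is a family of polynomials $Q_{r,s}(t)\in1+tZ[t]$, for $r,s\ge1$, almost all equal to $1$. Their coefficients must be constant and locally finite, their leading coefficients must be monomial, and
$$D_a(t)=\prod_{r\ge a}\prod_{s}\prod_{j=1}^sQ_{r,s}\bigl((-q)^{r+1-2a}q^{2j-s-1}t\bigr)\quad\text{for all }a.\tag{7.1}$$

**Theorem 7.2.** *An irreducible graph has a unique parameter system $Q$. The parameter systems of $\Gamma'$ and $\Gamma''$ are $(Q_{r+1,s})$ and $(Q_{r,s+1})$ respectively.*

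*Proof.* The quotient $D_r(t)/D_{r+1}(q^2t)$ involves only the $Q_{r,s}$ with that value of $r$. Take logarithms. Uniqueness follows because, for each $l\ge1$, the Laurent polynomials $\sum_{j=1}^sq^{l(2j-s-1)}$ are linearly independent.

For existence we use induction on $n$, the case $n=0$ being trivial. Extend the parameter systems $\hat Q$ of $\Gamma'$ and $\check Q$ of $\Gamma''$ to $Z$. Put $Q_{r,s}=\hat Q_{r-1,s}$ for $r\ge2$. Then (7.1) holds for $a\ge2$, and
$$D_1(t)=P(t)\prod_{r\ge2}\prod_s\prod_{j=1}^sQ_{r,s}\bigl((-q)^{r-1}q^{2j-s-1}t\bigr).\tag{7.2}$$
We shall compare the two orders in which the derivatives can be taken.

*Step 1: an odd block.* Declare the second block odd, and write $M_{a,b}=M_{(a,b,1,\dots,1)}$. The module of $(\Gamma')''$ is $M^\circ=M_{k,b_0}$, where $k=\lambda_1$ and $b_0$ is maximal. By Corollary 4.3(b) and Lemma 5.2(a), every nonzero submodule of $M$ meets $M^\circ$. Lemma 2.1 then gives two facts.

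1. $M_{a,b}=0$ if $a+b>k+b_0$.
2. A vector of $M_{k-1,b_0+1}$ killed by all $E(x^i)$ is zero.

For the second fact, note that the $E_2(f)$ vanish when $a+b=k+b_0$, and that the $E_i(f)$ with $i\ge3$ commute with the $E(f)$.

Let $\Delta(t)=\prod_{i\le k+b_0}(1+tX_i)$, acting on $M^\circ$. It equals $D_1(t)\chi_{\Gamma'}(-t/q)/\chi_{(\Gamma')''}(-t)$. By (7.2) and the induction hypothesis for $\Gamma'$,
$$\Delta(t)=P(t)\prod_{r\ge2}\prod_s\prod_{l=1}^{r+s-1}Q_{r,s}\bigl((-1)^{r-1}q^{2l-r-s}t\bigr).$$
Put
$$L(t)=A(t)\prod_{r\ge2}\prod_sQ_{r,s}\bigl((-1)^{r-1}q^{r+s-1}t\bigr),\qquad d=\deg_tL.$$
Proposition 6.1(a) gives $\Delta(t/q)/\Delta(qt)=\bar L(t)/L(t)$. So Lemma 2.2(b) becomes
$$\eta\sum_c\psi_c\,(-qt)^c=q^{k+b_0}\frac{\bar L(t)}{L(t)}-q^{-k-b_0}\quad\text{on }M^\circ .$$
The right side vanishes at $t=\infty$, as the product in that lemma shows. Hence the $\psi_c$ satisfy the linear recurrence given by the monic polynomial $p(x)=x^dL(-1/(qx))$. By the second fact above,
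$$F(px^c)M^\circ=0\qquad(c\ge0).\tag{7.3}$$

*Step 2: the top exterior power.* Put $\Theta=F(x^{d-1})\cdots F(x)F(1)$ on $M^\circ$. The $\psi_c$ commute with the $E(f)$ and $F(f)$. So the anticommutation relations give
$$E(1)E(x)\cdots E(x^{d-1})\Theta=\pm\det(\psi_{i+j})_{0\le i,j<d}.$$
This Hankel determinant is a resultant. Up to a unit, it is the determinant of multiplication by $\bar L$ on $Z[t]/(L)$.

On $N$, Proposition 6.1 shows that $\bar L\equiv1$ modulo $q^{-1}$. It also shows that $L$ divided by its leading coefficient is congruent to $t^d$. The last determinant is therefore congruent to $1$. It is injective on $N$, and hence on $M$ by Corollary 4.3(b). Thus $\Theta$ is injective.

By (7.3) and anticommutation, any product of $d+1$ operators $F(f)$ kills $M^\circ$. By Lemma 2.1, the submodule $HM^\circ$ has zero intersection with $M_{k-d-1,b_0+d+1}$.

Now transpose the first two blocks, so that the odd block comes first. In $HM^\circ$, the weight spaces with initial parts $(b_0+d,k-d)$ are killed by all $E_1(f)$ and $E_2(f)$. By Lemma 2.1, they generate a nonzero submodule in which no nonzero vector is antisymmetric in more than $b_0+d$ letters. Lemma 5.2(a) gives $k'=b_0+d$. By the first fact in Step 1, the weight of $\Gamma''$ has first part $k-d$.

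*Step 3: comparison.* The map $\Theta$, followed by this transposition, embeds the module of $(\Gamma')''$ in that of $(\Gamma'')'$. It commutes with $Z$ and with the Hecke algebra of the remaining letters, whose Bernstein generators are the $-X_i$ in both modules.

By Corollary 4.3(b) the two graphs have the same weight, so their polynomials $D_a$ agree on the highest weight space of $(\Gamma')''$. The algebra $Z$ acts faithfully on this space. The uniqueness argument now gives $\hat Q_{r,s+1}=\check Q_{r+1,s}$. We may therefore consistently put $Q_{r,s}=\check Q_{r,s-1}$ for $s\ge2$. Only $Q_{1,1}$ remains to be defined.

Moving $\prod_{i\le k}(1+tX_i)$ through $\Theta$ multiplies the argument of each $F$ by $1+tx$. The determinant of $1+tx$ on $Z[x]/(p)$ is $L(t/q)$. By (7.3) and anticommutation,
$$\Theta D_1(t)=L(t/q)\prod_{i\le k-d}(1+tX_i)\,\Theta .$$
Moving the odd block to the end commutes with $X_1,\dots,X_{k-d}$. So by Lemma 5.2(c), the last product acts as the polynomial $D_1$ of $\Gamma''$, evaluated at $t/q$. Substitute (7.1) for $\Gamma''$, and (7.2). The factors with $r\ge2$ cancel, leaving
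$$P(t)=A(t/q)\prod_{s\ge2}\prod_{j=1}^{s-1}Q_{1,s}(q^{2j-s-1}t).$$
Define the power series
$$Q_{1,1}(t)=\frac{P(t)}{\prod_{s\ge2}\prod_{j=1}^{s}Q_{1,s}(q^{2j-s-1}t)}=\frac{A(t/q)}{\prod_{s\ge2}Q_{1,s}(q^{s-1}t)}.$$
On $N$, the first expression is bar-invariant. The second has entries in $\mathbb R[q][[t]]$, by Proposition 6.1(c). So $Q_{1,1}$ is constant, and it equals the polynomial $A(t/q)|_{q=0}$.

Its coefficients are locally finite, and its leading coefficient is monomial by Proposition 6.1(b). By Remark 4.4 these properties hold on all of $M$. Finally, (7.2) now gives (7.1) for $a=1$. ∎

## 8. Kirillov–Reshetikhin graphs

Let $R=(R_1,\dots,R_m)$ be rectangles of total area $n$, and let $\lambda$ be their row-by-row sum. Put $\mathcal Z=\mathbb Z[z_1^{\pm1},\dots,z_m^{\pm1}]$. We identify $\mathcal A_R$ with the subring of $\mathcal Z$ fixed by permutations of equal rectangles.

Put $Q^R_{r,s}(t)=\prod(1+z_it)$, where the product is over those $i$ for which $R_i$ has $r$ rows and $s$ columns. Then $\mathcal A_R$ is the polynomial ring on the coefficients of these polynomials, with the leading coefficients inverted.

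**Proposition 8.1.** *There is a finite monomial extended graph $\Gamma_R$ with all matrix entries in $\mathcal A_R$. It is pure of weight $\lambda$ and has a unique vertex $u$ of that weight, on which (7.1) holds with $Q=Q^R$. Its vertices are the vectors $g_bu$ for certain star words $g_b$. As a module for the finite Hecke algebra, it is induced from the irreducible modules of shapes $R_1,\dots,R_m$.*

*Proof. Step 1: one rectangle.* Take the Kazhdan–Lusztig cell of an $r\times s$ rectangle. Its restrictions to the two standard subgroups $S_{rs-1}$ are irreducible, and $g=T_1\cdots T_{rs-1}$ intertwines them. By Proposition 3.3 and Schur's lemma, $g$ is a unit times a permutation matrix (compare [Rh]). Since $g^{rs}$ is the full twist, the unit is $\pm q^{s-r}$.

Let $X_1$ act by the scalar $z(-q)^{r-1}q^{1-s}$. Then $\pi=X_1g$ is $\pm z$ times a permutation matrix. The $X$-eigenvalue attached to the box $(a,j)$ is $z(-q)^{r+1-2a}q^{2j-s-1}$.

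*Step 2: induction.* Let $I$ be induced from these modules for $R_1,\dots,R_m$, with parameters $z_1,\dots,z_m$. It is absolutely irreducible over the fraction field, because the eigenvalues in different factors lie in different classes modulo $q^{2\mathbb Z}$ [Ze].

All weights of $I$ are at most $\lambda$, and $e_\lambda I$ has rank one. By Mackey's formula, the $a$-th block of $e_\lambda I$ takes the $a$-th row of every rectangle. This gives (7.1).

The module $I$ has a basis $\bar T_w\otimes b$, where $w$ is a minimal coset representative and $b$ is a tuple of vertices. Suppose $w^{-1}(n)$ lies in the factor occupying the positions $p+1,\dots,p'$, and let $\pi_j$ be the rotation of that factor. The identity
$$\pi T_{n-1}^{-1}\cdots T_{p'}^{-1}=T_1^{-1}\cdots T_p^{-1}\pi_j$$
gives $\pi\bar T_w=\bar T_{w'}\pi_j$ for another minimal representative $w'$. Thus $\pi$ is monomial on this basis.

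By induction of cells [Ge, HY], $I$ has a basis $(c_b)$ which is congruent to this one modulo $q$ and forms a union of Kazhdan–Lusztig cells of $S_n$. It is fixed by the semilinear map $\beta_0:T_w\otimes b\mapsto\bar T_w\otimes b$. Let $u$ be its member of weight $\lambda$.

*Step 3: a bar involution.* Extend scalars to $\mathbb Z[q^{\pm1}][[z_2/z_1,\dots,z_m/z_{m-1}]][z_i^{\pm1}]$. Congruences modulo $\mathfrak m$ will mean up to terms of positive order in these ratios.

Let $w$ reverse the order of the factors. Let $\varphi_w$ be the corresponding product of the intertwiners $T_i-\eta/(1-X_i/X_{i+1})$. Every denominator is $1-X_a/X_b$, with $a$ in an earlier factor than $b$. So $\varphi_w\otimes b$ is defined and is congruent to $T_w\otimes b$ modulo $\mathfrak m$.

Let $h$ lie in the inducing subalgebra, and let $h^*$ be its image under that subalgebra's own bar involution. By (2.1), $\bar h\,T_w^{-1}\varphi_w=T_w^{-1}\varphi_wh^*$. Therefore
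$$\beta(h\otimes b)=\bar h\,T_w^{-1}\varphi_w\otimes b\qquad(h\in H)$$
defines a semilinear map congruent to $\beta_0$. Multiply it by a scalar congruent to $1$ so that it fixes $u$. Then $\beta^2=1$, since $u$ generates $I$ over the fraction field.

Correcting order by order in $\mathfrak m$, we find a unique $\beta$-fixed vector $G_b=c_b+O(q)$ congruent to $c_b$ modulo $\mathfrak m$. At each order the error has the form $f-\bar f$ with $f\in q\mathbb Z[q]$, and we add $f$.

A $\beta$-fixed vector that is $O(q)$ must vanish, since its lowest terms in the $z_i$ are bar-invariant. Hence a $\beta$-fixed vector regular at $q=0$ is the combination of the $G_b$ prescribed by its value there. In particular, $\pi$ is monomial on the $G_b$.

If $s\in\tau(b)$, the correction can be made inside the image of $C_s$, so $C_sG_b=\delta G_b$. Otherwise $C_sG_b$ is fixed, regular at $0$, and lies in this image. So (3.1) holds.

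We have obtained an extended graph over a field of series in the $z_i$. By Lemma 3.1(a), it has the same star operators as $(c_b)$. It is generated by $u$, so it is pure of weight $\lambda$ by Lemma 4.1.

*Step 4: the coefficients.* Let $\mathcal M\subseteq I$ be the submodule generated by $u$ over $\mathcal Z[q^{\pm1}]$. It is $\beta$-stable. We apply Lemma 4.2 to the set of $b$ with $G_b\in\mathcal M$.

In the step required by that lemma we have $G_b=v+\sum f_{b'}G_{b'}$. Here $v$ and the $G_{b'}$ lie in $\mathcal M$, and the $f_{b'}$ are Laurent polynomials in $q$. Expand in the basis $(c_b)$, starting from the lowest power of $q$. This shows that the coefficients of $q^j$ in $f_{b'}$ lie in $\mathcal Z$ for $j\le0$. Applying $\beta$ shows the same for $j>0$. So all $G_b$ lie in $\mathcal M$, and the arc weights, which are read off at $q=0$, lie in $\mathcal Z$.

Choose star words $g_b$ with $g_bu$ proportional to $G_b$, and take the $g_bu$ as vertices. This rescales them by units of $\mathcal Z$. Permuting the variables of equal rectangles gives a second pure graph with the same action of $e_\lambda He_\lambda$ on $u$. By Remark 4.4 and Corollary 4.3(c), there is a constant isomorphism between the two that fixes $u$. It commutes with the $g_b$, so its matrix is the identity. Hence all entries lie in $\mathcal A_R$. ∎

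## 9. $W$-graphs for admissible cells in affine type $A$

Let $N$ now be a real vector space with a basis, on which $\mathcal A_R$ acts by locally finite matrices. The graph $\Gamma_R\otimes N$ has vertices $b\otimes v$, where $b$ is a vertex of $\Gamma_R$ and $v$ is a basis vector of $N$. The colour of $b\otimes v$ is $\tau(b)$, and each matrix entry of $\Gamma_R$ is replaced by its matrix on $N$.

**Theorem 9.1.** *(a) Let $\Gamma$ be a nonnegative extended graph, strongly connected by arcs and $\pi^{\pm1}$. Up to positive rescaling of vertices, $\Gamma\cong\Gamma_R\otimes N$ for a unique multiset $R$ and a unique based $\mathcal A_R$-module $N$.*

*(b) Let $n\ge3$. Up to positive rescaling, every locally finite $\tilde S_n$-cell with nonnegative real weights is a connected component of a nonnegative graph $\Gamma_R\otimes N$. No rescaling is needed if the weights are integers. Conversely, every cell of a nonnegative $\Gamma_R\otimes N$ is such an $\tilde S_n$-cell.*

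*Proof.* (a) The graph is irreducible, so Theorem 7.2 provides its parameter system $Q$. Let $R$ contain the $r\times s$ rectangle $\deg Q_{r,s}$ times. Comparing degrees in (7.1) shows that $\Gamma$ and $\Gamma_R$ have the same weight $\lambda$. The substitution $Q^R\mapsto Q$ makes the real span $N$ of $V_\lambda$ an $\mathcal A_R$-module.

Let $\tilde M$ be the module of $\Gamma_R\otimes N$. By Lemma 2.1 and (7.1), the $e_\lambda He_\lambda$-modules $M_\lambda$ and $\tilde M_\lambda$ agree. A star word maps each subspace $b\otimes N$ to zero or isomorphically onto another such subspace. So the proof of Corollary 4.3(b) applies to $\tilde M$. By Remark 4.4, $M$ is isomorphic to the submodule generated by $\tilde M_\lambda$.

By Corollary 4.3(c), this embedding is constant. It sends $g_bv$ to $b\otimes v$ for all $v\in V_\lambda$, so it is onto. Each $g_bv$ is a positive multiple of a vertex, and these vectors form a basis of $M$. This is the required isomorphism. Uniqueness follows from the uniqueness of $Q$.

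(b) Given a cell with vertex set $V$, take one copy of it for each $j\in\mathbb Z/n$, and rotate the colours of the $j$-th copy by $j$. With $\pi(v,j)=(v,j+1)$, the union is an extended graph to which (a) applies, and the cell is one of its components. If the weights are integers, then all star weights equal $1$, so each $g_bv$ is itself a vertex. The converse holds because cells of $W$-graphs are $W$-graphs. ∎

It remains to locate the Kazhdan–Lusztig cells in this list. Let $\Lambda$ be the left cell of $w_\lambda$ in the extended affine Weyl group of $GL_n$. We use the following results of Lusztig [L1] and Xi [Xi].

- The based ring $J_\lambda$ of $\Lambda\cap\Lambda^{-1}$ is the representation ring of $\prod_rGL_{\lambda_r-\lambda_{r+1}}$.
- It acts on $\mathbb Z\Lambda$ and commutes with the Hecke algebra. As a based module, $\mathbb Z\Lambda$ is a finite sum of copies of $J_\lambda$.

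In particular, the graph of $\Lambda$ is locally finite. We may also regard it as a finite graph with weights in $J_\lambda$. We say that a graph *comes from a Kazhdan–Lusztig left cell* if it has the form $\Lambda\otimes_{J_\lambda}N$. We use the same term for an $\tilde S_n$-cell whose extended graph, as in the proof of (b), has this form.

**Corollary 9.2.** *For a cell as in Theorem 9.1, the following are equivalent.*

1. *It comes from a Kazhdan–Lusztig left cell.*
2. *Every rectangle of $R$ is a single column.*
3. *Some vertex has at most one descent.*

*Proof.* Apply Theorem 9.1(a) to $\Lambda$ itself, and let $R$ be the resulting multiset. The standard properties of Lusztig's $\mathbf a$-function show that the weight of $\Lambda$ is $\lambda$ and that $V_\lambda=\Lambda\cap\Lambda^{-1}$.

The parameters commute with $J_\lambda$, so they define a homomorphism $\mathcal A_R\otimes\mathbb R\to J_\lambda\otimes\mathbb R$. It is onto, because $w_\lambda$ generates the cell module.

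The source is a domain whose Krull dimension is the number of rectangles. The target has dimension $\lambda_1$, which is the sum of their widths. So every width is $1$, and the homomorphism is an isomorphism. Thus, when $R$ consists of the columns of $\lambda$, the graph $\Gamma_R$ is $\Lambda$ regarded as a graph over $J_\lambda$. This proves that 1 and 2 are equivalent.

After a rotation, condition 3 says that some colour is contained in $\{s_0\}$. Equivalently, the sign representation of $S_n$ occurs in the module induced from $R_1,\dots,R_m$. This happens exactly when all the $R_i$ are columns. ∎

**Remark 9.3.** Dually, every rectangle is a row exactly when some vertex has at most one ascent, and these cells are the duals of those in Corollary 9.2. A single rectangle with at least two rows and two columns gives a nonnegative cell of neither kind. The $2\times2$ rectangle gives the example in the introduction.
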